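\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rdist}{\overline{\operatorname{dist}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wit}{\operatorname{wit}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Deterministic $2$-Approximate $k$-Center on Graphs\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
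We study the $k$-center problem on undirected graphs with $m$ edges and integer weights at most $W$. Thorup showed that the optimal approximation ratio $2$ can be reached in nearly-linear time with randomization. Deterministic algorithms have so far needed either $\Ot(km)$ time or a worse ratio: Forster, Nazari, Rao, and Skarlatos recently obtained $2+\eps$ in $\Ot(m/\eps)$ time. We prove the following.
\begin{itemize}
\item There is a \emph{deterministic} $2$-approximation algorithm for $k$-center that runs in $m^{1+o(1)}\polylog W$ time, for every $k$.
\item Within the same time bound, a maximal set of vertices with pairwise distances greater than a given $r$ can be computed deterministically, with no slack in $r$.
\end{itemize}
For real weights, this reduces the deterministic dependence on the accuracy from $1/\eps$ to $\polylog(1/\eps)$. The main tool is a data structure that maintains exact distance certificates under deletions and repairs them by local flow computations.
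\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The $k$-center problem asks for $k$ representatives of a data set such that no point is far from all of them. On a weighted undirected graph $G=(V,E,w)$ with $n$ vertices, $m$ edges, and shortest-path metric $\dist$, the task is to find a set $C\subseteq V$ of at most $k$ centers minimizing
\[
\rad(C)=\max_{v\in V}\dist(v,C).
\]
We write $\OPT_k$ for the minimum. The algorithms of Gonzalez~\cite{Gon85} and of Hochbaum and Shmoys~\cite{HS85} achieve ratio $2$, and no polynomial-time algorithm does better unless $\mathrm{P}=\mathrm{NP}$~\cite{HN79}. What remains is to determine how quickly the ratio $2$ can be reached.

Both classical algorithms run one shortest-path computation per center, which takes quadratic time on sparse graphs when $k$ is large. Randomization removes the factor $k$~\cite{Tho05,EHS15,ACLM23}. For example, if centers are picked in random order, each vertex changes its nearest center only $O(\log n)$ times in expectation. Distance approximation also removes the factor $k$~\cite{FNRS26}, since a vertex can then ignore small improvements. In this paper we remove it while using neither.

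\subsection{Our Results and the State of the Art}

Unless stated otherwise, $G$ is simple and connected, $n\ge2$, and the weights are integers in $[1,W]$.\footnote{Components can be joined by edges of weight $2nW$. If $\OPT_k$ is finite, this does not change the set of $2$-approximate solutions.} The notation $\Ot(\cdot)$ hides factors polylogarithmic in $nW$. We write $\Oh(x)$ for $x\cdot m^{o(1)}\cdot(\log 2W)^{O(1)}$, where $m$ always refers to the input graph. Table~\ref{tab:results} compares the known bounds with ours.

\begin{table}[h]
\centering
\caption{Algorithms for $k$-center on weighted undirected graphs. The last row allows real weights.}\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
\textbf{Approx.} & \textbf{Running time} & \textbf{Det./Rand.} & \textbf{Reference}\\
\midrule
$2$ & $\Ot(m)$ & Rand. & \cite{Tho05}\\
$2+\eps$ & $\Ot(m)$ for fixed $\eps$ & Rand. & \cite{ACLM23}\\
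$2$ & $\Ot(km)$ & Det. & \cite{Gon85,HS85}\\
$2+\eps$ & $\Ot(m/\eps)$ & Det. & \cite{FNRS26}\\
\midrule
$2$ & $m^{1+o(1)}\polylog W$ & Det. & Theorem~\ref{thm:main}\\
$2+\eps$ & $m^{1+o(1)}\polylog(W/\eps)$ & Det. & Corollary~\ref{cor:ext}\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{$k$-Center clustering.}
The closest earlier result is due to Forster, Nazari, Rao, and Skarlatos~\cite{FNRS26}. They run Gonzalez's algorithm on the approximate distances maintained by the data structure of G\'orkiewicz and Karczmarz~\cite{GK25}, and obtain ratio $2+\eps$ deterministically in $\Ot(m/\eps)$ time. The later study~\cite{FG26} lists this as the state of the art for deterministic algorithms. Integrality turns it into a true $2$-approximation when $\eps<1/\OPT_k$, but the running time is then $\Ot(m\cdot\OPT_k)$. To our knowledge, no deterministic $2$-approximation was known to run in truly subquadratic time on sparse weighted graphs for all $k$. We give one that runs in almost-linear time.

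\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $G$ and an integer $k\ge1$, computes in $\Oh(m)$ time a set $C$ of at most $k$ vertices with $\rad(C)\le2\OPT_k$.
\end{theorem}

\subparagraph{Distance independent sets.}
A vertex set is \emph{$r$-independent} if its pairwise distances are greater than $r$. A maximal $r$-independent subset of $U$, also called an $r$-net, has a member within distance $r$ of every vertex of $U$. Nearly-linear randomized constructions appear in~\cite{Tho05,EHS15,ACLM23}. Theorem~\ref{thm:main} follows from a deterministic counterpart.

\begin{theorem}\label{thm:net}
There is a deterministic algorithm that, given $G$, a set $U\subseteq V$, and an integer $r\ge0$, computes a maximal $r$-independent subset of $U$ in $\Oh(m)$ time.
\end{theorem}

\subparagraph{Real weights and incremental solutions.}
The algorithm of~\cite{FNRS26} is \emph{incremental}: every prefix of its output is a $(2+\eps)$-approximation for its own length. This guarantee can be kept alongside ours.

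\begin{corollary}\label{cor:ext}
Let $0<\eps\le1$ and $1\le k\le n$.
\begin{enumerate}
\item[(a)] For real weights in $[1,W]$, a $(2+\eps)$-approximation for $k$-center can be computed deterministically in $m^{1+o(1)}\polylog(W/\eps)$ time.
\item[(b)] For integer weights, one can compute deterministically, in $\Oh(m)+\Ot(m/\eps)$ time, a sequence of $k$ centers that has radius at most $2\OPT_k$ and whose prefix of length $i$ has radius at most $(2+\eps)\OPT_i$ for every $i\le k$.
\end{enumerate}
\end{corollary}

Our overhead is subpolynomial rather than polylogarithmic, so for fixed $\eps$ the algorithm of~\cite{FNRS26} remains faster. Also, we obtain ratio exactly $2$ for the given $k$, and not for all prefixes at once. We leave both strengthenings open.

\section{Technical Overview}\label{sec:overview}

The greedy construction of an $r$-net repeatedly selects a remaining candidate, which we call a \emph{site}, and deletes all sites within distance $r$ of it. Maintaining exact distances to a growing set of sources, inserted in a prescribed order, is as hard as all-pairs shortest paths~\cite{RZ11,GK25}. We avoid this obstacle by letting the data structure choose the order.

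\subparagraph{Witnesses.}
We maintain $1$-Lipschitz vertex labels $\pi$ that never decrease. Each vertex $v$ has a surviving site within distance $\pi(v)$, called its \emph{witness}. Only sites of label $0$ may be selected. Let $s$ be the most recently selected site. If $\pi(s)\le r$, then the witness of $s$ conflicts with $s$ and can be deleted. If $\pi(s)>r$, then no site of label $0$ conflicts with $s$. Thus we always make progress without computing any distance from $s$. Witnesses need not be nearest sites, and we use this freedom to spread them evenly, so that a deletion affects few vertices.

\subparagraph{Repairing the labels.}
A vertex that loses its witness adopts the witness of another vertex, and its label rises enough to pay for the detour. The adoptions must be spread out, and few labels may change, because a site whose label rises can no longer be selected. We achieve both by scaling. At scale $\tau$, an affected vertex either finds a partner whose detour is $O(\tau\log m)$, or has its label raised by $\tau+1$. The total error shrinks geometrically and, by integrality, reaches zero.

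\subparagraph{Local exploration.}
One scaling step is a flow problem in the digraph of reduced lengths $w(u,v)+\pi(v)-\pi(u)$. It must be solved in time proportional to the amount of flow, which may be far smaller than $m$. A joint search from all sources can waste its budget in a region that only a few sources reach, while separate searches can repeat the same work. We use the fact that labels almost never increase along a path of small reduced length. This lets us sweep the graph in slabs of decreasing label. A minimum-cost flow in the explored part determines which entries of the next slab are in demand, and the capacity behind those entries is doubled by recursion. Inside the thinnest slabs, reduced distances are close to undirected distances, so a neighborhood cover suffices.

\subparagraph{Earlier techniques.}
We use the deterministic minimum-cost flow algorithm of van den Brand et al.~\cite{BCK23} as a black box, and the neighborhood covers of Awerbuch et al.~\cite{ABCP98}. Balanced witnesses are related to capacity-constrained Voronoi diagrams~\cite{AHA98} and, with preferences reversed, to domination graphs in voting theory~\cite{GHS20,KK22}. Scaling with reduced costs is classical~\cite{GT90}. Repairing a certificate by local flows in a hierarchy of batches follows the pattern of expander pruning~\cite{NSW17,SW19}, and doubling saturated capacities resembles congestion balancing~\cite{BPS20}.

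\section{Deterministic $k$-Center from Witnesses}\label{sec:kcenter}

We first state the data structure and then derive all results of Section~\ref{sec:intro} from it. A \emph{labeling} is a function $\pi\colon V\to\mathbb{Z}_{\ge0}$ with $|\pi(u)-\pi(v)|\le\dist(u,v)$ for all $u,v\in V$.

\begin{lemma}[Witness structure]\label{lem:witness}
There are a number $\Gamma=\Oh(1)$, computable from $n$, $m$, and $W$, and a deterministic data structure with the following guarantees. Given a set $U\subseteq V$ of at least $\Gamma$ sites, it processes any online sequence of $\lfloor|U|/\Gamma\rfloor$ site deletions in $\Oh(m)$ total time, including initialization. It explicitly maintains a labeling $\pi$ whose values never decrease. Initially and after each deletion, it can report in $\Oh(1)$ time
\begin{enumerate}
\item[(i)] for any vertex $v$, a surviving site $\wit(v)$ with $\dist(v,\wit(v))\le\pi(v)$, and
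\item[(ii)] a surviving site of label $0$.
\end{enumerate}
\end{lemma}

Sections~\ref{sec:witness}--\ref{sec:explore} prove this lemma. Algorithm~\ref{alg:net} applies it in phases.

\begin{algorithm}[h]
\caption{Maximal $r$-independent subset of $U$}\label{alg:net}
\DontPrintSemicolon
$S\gets\emptyset$\;
\While(\tcp*[f]{one phase}){$|U|\ge\Gamma$}{
  Initialize the structure of Lemma~\ref{lem:witness} on $U$, and set $s\gets\bot$\;
  \For{$q=1$ \KwTo $\lfloor|U|/\Gamma\rfloor$}{
    \If{$s=\bot$ or $\pi(s)>r$}{
      $s\gets$ a surviving site of label $0$, and add $s$ to $S$\;
    }
    Delete $\wit(s)$ from the structure\;\label{line:delete}
  }
  Remove from $U$ all vertices within distance $r$ of $S$, using Dijkstra's algorithm\;\label{line:filter}
}
\While{$U\ne\emptyset$}{
  Add any $u\in U$ to $S$, and remove from $U$ all vertices within distance $r$ of $u$\;
}
\Return $S$\;
\end{algorithm}

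\begin{proof}[Proof of Theorem~\ref{thm:net}]
Suppose a site $s'$ is selected during a phase. By Line~\ref{line:filter}, its distance from the sites selected in earlier phases exceeds $r$. A site $s$ selected earlier in the same phase had label greater than $r$ when it was replaced, and labels never decrease. Hence $\dist(s,s')\ge\pi(s)-\pi(s')>r$. The final loop also preserves $r$-independence. A vertex leaves $U$ only when it is within distance $r$ of $S$, so $S$ is maximal.

Whenever Line~\ref{line:delete} is executed we have $\pi(s)\le r$, so the deleted site is within distance $r$ of $S$. A phase therefore removes at least $\lfloor|U|/\Gamma\rfloor\ge|U|/(2\Gamma)$ vertices from $U$. There are $O(\Gamma\log n)$ phases, each taking $\Oh(m)$ time. The final loop runs Dijkstra's algorithm fewer than $\Gamma$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the threshold method of~\cite{HS85}. Let $S_r$ be the maximal $r$-independent subset of $V$ given by Theorem~\ref{thm:net}, so that $\rad(S_r)\le r$. Since $|S_{nW}|=1$, bisection with $O(\log(nW))$ calls finds an integer $r\ge0$ such that $|S_r|\le k$ and either $r=0$ or $|S_{r-1}|>k$. This does not require $|S_r|$ to be monotone. If $r>0$, two vertices of $S_{r-1}$ share an optimal center, so $2\OPT_k>r-1$. By integrality, $r\le2\OPT_k$. We output $S_r$.
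\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
For (a), apply Theorem~\ref{thm:main} to the weights $\lceil2w(e)/\eps\rceil$. After rescaling, they distort distances by a factor of at most $1+\eps/2$.

For (b), Algorithm~1 of~\cite{FNRS26}, run with $n$ centers and accuracy $\eps/2$, computes in $\Ot(m/\eps)$ time an ordering $c_1,\dots,c_n$ of $V$ whose prefixes $C_i$ satisfy
\[
\dist(c_{i+1},C_i)\ge\frac{\rad(C_i)}{1+\eps/2}\qquad\text{and}\qquad\rad(C_i)\le(2+\eps)\OPT_i .
\]
Given $r$, find by binary search the least $j\ge1$ with $\rad(C_j)\le(1+\eps/2)r$. The first inequality shows that $C_j$ is $r$-independent. Extend it to a maximal $r$-independent set $S_r$ by applying Theorem~\ref{thm:net} to the vertices at distance greater than $r$ from $C_j$. Bisection as above finds $r\le2\OPT_k$ with $|S_r|\le k$.

Output $c_1,\dots,c_j$, then the rest of $S_r$, and pad to length $k$. The full sequence has radius at most $r$. Prefixes of length $i\le j$ inherit their guarantee. Those of length $i>j$ have radius at most $(1+\eps/2)r\le(2+\eps)\OPT_k\le(2+\eps)\OPT_i$.
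\end{proof}

\section{Maintaining Witnesses under Deletions}\label{sec:witness}

In this section we reduce Lemma~\ref{lem:witness} to a local repair procedure. For the rest of the paper, set
\[
L=\bigl\lceil\sqrt{\log_2n}\,\bigr\rceil,\qquad K=2^L,\qquad\lambda=\lceil\log_2(5mK)\rceil+1 .
\]
Then $K^L\ge n$, and both $K$ and $\lambda^L$ are $m^{o(1)}$.

\paragraph{Tokens and requests.}
Let $N=|U|$ be the initial number of sites, and let $c=\lceil m/N\rceil$. Place $\deg(v)$ \emph{tokens} on every vertex $v$, and $c$ additional tokens on every site. The set $T$ of tokens stays fixed during the deletions. Since $m\le cN\le m+N\le3m$, we have
\begin{equation}\label{eq:tokens}
cN\le|T|=2m+cN\le\min\{3cN,\,5m\}.
\end{equation}
The \emph{volume} $\vol(X)$ of a vertex set $X$ is the number of tokens on it. It bounds the number of edges incident to $X$, and it is at least $c\,|X\cap U|$.

A \emph{request} is an object located at a vertex; many requests may share a vertex. In distances and labels, a token or request stands for its vertex.

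\paragraph{The two primitives.}
The first primitive follows from minimum-cost flow and is proved in Appendix~\ref{app:assign}.

\begin{lemma}[Assignment]\label{lem:assign}
Let $H$ be a digraph with integer arc lengths in $[0,2W]$ in which every cycle has positive length. Let $P$ be a set of requests in $H$, let $X\subseteq V(H)$ be a set of sinks, and let $\kappa\ge1$ and $0\le\tau\le nW$ be integers. Suppose that $\kappa$ and the size $s=|V(H)|+|E(H)|+|P|$ are $m^{O(1)}$. In $\Oh(s)$ time one can deterministically assign some of the requests to sinks, at most $\kappa$ to each sink, such that the following holds. Call a sink \emph{full} if it receives $\kappa$ requests, and let $X^\circ$ be the set of the other sinks.
\begin{enumerate}
\item[(i)] If $y$ is assigned to $x$, then $\dist_H(y,x)\le\min\{\tau,\dist_H(y,X^\circ)\}$.
\item[(ii)] If $y$ is unassigned, then $\dist_H(y,X^\circ)>\tau$.
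\end{enumerate}
\end{lemma}

The second primitive is proved in Section~\ref{sec:repair}.

\begin{lemma}[Repair]\label{lem:repair}
There is a number $\gamma=\Oh(1)$ such that, after $\Oh(m)$ preprocessing of $T$ and a labeling, the following operation can be performed repeatedly. Given $Z\subseteq T$ with $\gamma|Z|\le|T|$, it takes $\Oh(|Z|)$ time, replaces the current labeling $\pi$ by a labeling $\pi'\ge\pi$, and returns an injection $\psi\colon Z\to T\setminus Z$ such that
\[
\dist(y,\psi(y))+\pi(\psi(y))\le\pi'(y)\quad\text{for all }y\in Z,
\qquad\vol\{v:\pi'(v)\ne\pi(v)\}\le\gamma|Z| .
\]
\end{lemma}

Set $\Gamma=12\gamma K^2L$ and $Q=\lfloor N/\Gamma\rfloor$. We maintain maps $o_0,\dots,o_L\colon T\to U$. The \emph{load} of a map is the largest number of tokens that it sends to one site.

\paragraph{Initialization.}
Apply Lemma~\ref{lem:assign} to $G$, with every edge oriented both ways, requests $T$, sinks $U$, capacity $6c$, and $\tau=nW$. By~\eqref{eq:tokens}, at most $N/2$ sites are full. Let $A$ be the set of the remaining sites. Since $G$ is connected, every token is assigned. Let $o_0$ be this assignment, set $\pi(v)=\dist(v,A)$, and set $o_1=\dots=o_L=o_0$.

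\paragraph{Deletion.}
After the $q$-th deletion, consider in increasing order the levels $i\in\{1,\dots,L\}$ for which $K^{L-i}$ divides $q$. For each of them, let $Z$ be the set of tokens $y$ whose site $o_{i-1}(y)$ has been deleted. Apply Lemma~\ref{lem:repair} to $Z$, and recompute
\[
o_i(y)=\begin{cases}o_{i-1}(\psi(y))&\text{if }y\in Z,\\ o_{i-1}(y)&\text{otherwise.}\end{cases}
\]
Level $L$ is recomputed after every deletion. Whenever a level is recomputed, so are all later levels.

\subsection{Analysis of the Witness Structure}

\begin{lemma}\label{lem:levels}
During $Q$ deletions, every call to Lemma~\ref{lem:repair} satisfies its precondition, and the sets $Z$ have total size at most $cN/(4\gamma)$. Each $o_i$ has load at most $6c\cdot2^i$, uses only sites that were surviving when it was computed, and satisfies $\dist(y,o_i(y))\le\pi(y)$ for all $y\in T$.
\end{lemma}

\begin{proof}
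The claims about the maps hold initially by Lemma~\ref{lem:assign}, and raising labels preserves them. We proceed by induction over the recomputations.

When $o_i$ is recomputed, fewer than $K^{L-i+1}$ sites have been deleted since $o_{i-1}$ was computed. For $i=1$ this holds because $Q<n\le K^L$. The load of $o_{i-1}$ is at most $6c\cdot2^{i-1}\le3cK$, so $|Z|\le3cK^{L-i+2}$. Level $i$ is recomputed at most $Q/K^{L-i}$ times. Hence the sets $Z$ so far, including the current one, have total size at most
\[
3cK^2LQ\le\frac{cN}{4\gamma}.
\]
In particular, $\gamma|Z|\le|T|$ by~\eqref{eq:tokens}.

Since $\psi$ is injective, the load of $o_i$ is at most twice that of $o_{i-1}$. Since $\psi$ avoids $Z$, the map $o_i$ uses only surviving sites. Finally, for $y\in Z$,
\[
\dist(y,o_i(y))\le\dist(y,\psi(y))+\dist\bigl(\psi(y),o_{i-1}(\psi(y))\bigr)\le\dist(y,\psi(y))+\pi(\psi(y))\le\pi'(y).\qedhere
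\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Let $\wit(v)=o_L(y)$ for any token $y$ on $v$. Lemma~\ref{lem:levels} gives (i).

The vertices whose labels ever change have volume at most $cN/4$, so they include at most $N/4$ sites. At most $N/12$ sites are deleted, and $|A|\ge N/2$. Some site of $A$ therefore survives with label $0$, and we keep all such sites in a list. This gives (ii). It also shows that labels never exceed $nW$.

For the running time, store $o_0$ in full and store each other $o_i$ as a table of its differences from $o_{i-1}$. Each table is indexed both by token and by site, so evaluating a map takes $\Ot(1)$ time. To list $Z$ at level $i$, scan the sites deleted since $o_{i-1}$ was computed, and collect their tokens from tables $0,\dots,i-1$. None of these entries has been overridden in those tables, because an entry is overridden only after its site is deleted. Over all levels, the scans visit at most $KLQ$ sites. Initialization takes $\Oh(m)$ time, and by Lemma~\ref{lem:levels} the repairs take $\Oh(cN)=\Oh(m)$ time in total.
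\end{proof}

\section{Repairing the Labels by Scaling}\label{sec:repair}

In this section we derive the exact guarantee of Lemma~\ref{lem:repair} from an approximate procedure. For the current labeling $\pi$, give each orientation $(u,v)$ of an edge the \emph{reduced length} $w(u,v)+\pi(v)-\pi(u)$, an integer in $[0,2W]$. The resulting directed distance is
\[
\rdist(u,v)=\dist(u,v)+\pi(v)-\pi(u),\qquad\text{and}\qquad0\le\rdist(u,v)\le2\dist(u,v).
\]
The reduced length of a cycle equals its length and is therefore positive. A \emph{scale} is a number $\tau\le nW$ that is either $0$ or a power of two. The \emph{congestion} of a map from requests to tokens is the largest number of requests sent to one token.

\begin{lemma}[Local exploration]\label{lem:explore}
Let $\sigma=41\lambda$ and $g_0=43\lambda^{L+2}$. After $\Oh(m)$ preprocessing, and with $\Ot(1)$ time per change of a label, the following query can be answered deterministically in $\Oh(|Y|)$ time. Given a scale $\tau$ and a set $Y$ of at most $|T|$ requests, it returns a partial map $\varphi\colon Y\to T$ of congestion at most $g_0$ such that
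\begin{enumerate}
\item[(i)] $\rdist(y,\varphi(y))\le\sigma\tau$ for every mapped request $y$, and
\item[(ii)] the set $F$ of unmapped requests satisfies $\vol\{v:\rdist(F,v)\le\tau\}\le K|Y|$.
\end{enumerate}
\end{lemma}

We prove this lemma in Section~\ref{sec:explore}. The next lemma removes the error $\sigma\tau$.

\begin{lemma}\label{lem:spread}
There is a number $g=\Oh(1)$ with the following property. Given a set $Y$ of at most $|T|$ requests, in $\Oh(|Y|)$ time one can replace the current labeling $\pi_0$ by a labeling $\pi\ge\pi_0$ and compute a map $\varphi\colon Y\to T$ of congestion at most $g$ such that
\[
\dist(y,\varphi(y))+\pi_0(\varphi(y))\le\pi(y)\quad\text{for all }y\in Y,\qquad\vol\{v:\pi(v)\ne\pi_0(v)\}\le g|Y| .
\]
\end{lemma}

\begin{proof}
Start with $\pi=\pi_0$, an arbitrary injection $\varphi\colon Y\to T$, and $\eta=2nW$. We maintain the invariant
\begin{equation}\label{eq:error}
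\dist(y,\varphi(y))+\pi_0(\varphi(y))\le\pi(y)+\eta\qquad\text{for all }y\in Y,
\end{equation}
which holds initially because $\rdist\le2nW$. While $\eta>0$, perform the following iteration.
\begin{enumerate}
\item Let $\tau$ be the largest scale with $2\sigma\tau\le\eta$. Apply Lemma~\ref{lem:explore} to $\tau$ and all of $Y$.
\item For each mapped request, replace $\varphi(y)$ by its new image. The set $F$ of unmapped requests keeps its old images.
\item Replace each label $\pi(v)$ by
\[
\max\Bigl\{\pi(v),\ \max_{y\in F}\bigl(\pi(y)+\tau+1-\dist(y,v)\bigr)\Bigr\}=\pi(v)+\max\bigl\{0,\ \tau+1-\rdist(F,v)\bigr\}.
\]
\item Decrease $\eta$ by $\tau+1$.
\end{enumerate}
Step~3 takes a maximum of integer-valued $1$-Lipschitz functions, so it yields a labeling. It changes only the vertices with $\rdist(F,v)\le\tau$, and these have volume at most $K|Y|$. A run of Dijkstra's algorithm from $F$, truncated at reduced distance $\tau$, therefore implements it in $\Oh(|Y|)$ time.

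We have $\sigma\tau\le\eta-\tau-1$ at the start of the iteration. For $\tau=0$ this follows from $\eta\ge1$, and otherwise from $\sigma\tau+\tau+1\le2\sigma\tau\le\eta$. In particular, $\eta$ stays nonnegative. With the labels from before Step~3, a mapped request satisfies
\[
\dist(y,\varphi(y))+\pi_0(\varphi(y))\le\dist(y,\varphi(y))+\pi(\varphi(y))\le\pi(y)+\sigma\tau ,
\]
so~\eqref{eq:error} holds for it after the iteration. The label of an unmapped request rises by $\tau+1$, so~\eqref{eq:error} holds for it too.

The maximality of $\tau$ gives $\tau+1>\eta/(4\sigma)$. Hence the integer $\eta$ reaches $0$ within $\mu=\lceil4\sigma\ln(2nW)\rceil+1$ iterations. The final congestion is at most $1+\mu g_0$, and the changed vertices have volume at most $\mu K|Y|$. Take $g=\mu(g_0+K)$.
\end{proof}

It remains to make the map injective and to steer it away from $Z$. We do so by issuing many requests for each token of $Z$.

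\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Set $\gamma=5g^2\lambda$. Let $P\subseteq Z$ be the set of tokens on which $\psi$ is still undefined; initially $P=Z$. While $P\ne\emptyset$, create $M=\lceil4g|Z|/|P|\rceil$ requests at the vertex of each token of $P$. There are at most $5g|Z|\le|T|$ requests, so we may apply Lemma~\ref{lem:spread} to them. Then scan $P$. If some request of $y$ is mapped to a token that is neither in $Z$ nor already used by $\psi$, let $\psi(y)$ be that token.

If the scan fails for $y$, then all $M$ of its requests are mapped into the union of $Z$ and the image of $\psi$. This union has at most $2|Z|$ tokens and so receives at most $2g|Z|$ requests. The scan therefore fails for at most $2g|Z|/M\le|P|/2$ tokens.

There are thus at most $\log_2|Z|+1\le\lambda$ iterations. Each takes $\Oh(|Z|)$ time and changes labels on volume at most $5g^2|Z|$. The inequality required of $\psi(y)$ follows from Lemma~\ref{lem:spread}, since the labeling always lies between $\pi$ and $\pi'$.
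\end{proof}

\section{Local Exploration}\label{sec:explore}

We now prove Lemma~\ref{lem:explore}. We use the following form of the neighborhood covers of~\cite{ABCP98}; Appendix~\ref{app:cover} contains a proof. Write $B(v,\rho)=\{u:\dist(v,u)\le\rho\}$.

\begin{lemma}[Neighborhood cover]\label{lem:cover}
For any integer $\rho\ge0$, one can deterministically compute in $\Ot(m)$ time a family of vertex sets, called clusters, and for every vertex $v$ a cluster $C(v)\supseteq B(v,\rho)$. Each vertex lies in at most $\lambda$ clusters, and any two vertices of a cluster are at distance at most $10\lambda\rho$ in $G$.
\end{lemma}

During preprocessing we compute, for every scale $\tau$, a cover with $\rho=2\tau$ and the list of tokens on each of its clusters. The covers do not depend on the labels. We also keep the labels in a balanced search tree with subtree sizes.

\paragraph{Bands, ranks, and blocks.}
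Fix a query with scale $\tau$. The \emph{band} of a vertex $v$ is $\lfloor\pi(v)/(\tau+1)\rfloor$. The \emph{rank} of $v$ is the number of vertices in strictly higher bands, and the search tree returns it in $\Ot(1)$ time. Ranks lie in $[0,K^L)$. Two vertices have equal ranks exactly when they have equal bands, and a smaller rank means a higher band.

A \emph{block of height $h$} is an integer interval $[aK^h,(a+1)K^h)\subseteq[0,K^L)$, where $a$ is an integer. If $h\ge1$, it splits into $K$ blocks of height $h-1$, its \emph{children}. These blocks play the role of the slabs in Section~\ref{sec:overview}.

\paragraph{The algorithm.}
Algorithm~\ref{alg:explore} receives a block $I$ and a set $Y$ of requests with ranks in $I$. It returns a partial map $\varphi\colon Y\to T$ and a set $R$ of explored vertices. It handles the children of $I$ in \emph{stages}, and each stage consists of \emph{rounds}. In round $i$, each sink offers $2^i$ \emph{slots}, and each slot holds a token that is close to the sink in reduced distance. The digraph $H$ stays fixed throughout a stage, even when $R$ grows. We answer the query by calling $\textsc{Explore}([0,K^L),Y)$.

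\begin{algorithm}[t]
\caption{$\textsc{Explore}(I,Y)$}\label{alg:explore}
\DontPrintSemicolon
$R\gets\emptyset$, and all requests of $Y$ are unmapped\;
\If{$I$ has height $0$}{
  \ForEach{cluster $C$ for which $Y_C=\{y\in Y:C(y)=C\}$ is nonempty}{
    \lIf{$|Y_C|\le\vol(C)$}{map $Y_C$ injectively to tokens on $C$}\label{line:base}
    \lElse{$R\gets R\cup C$}
  }
  \Return $(\varphi,R)$\;
}
\ForEach(\tcp*[f]{stage}){child $J$ of $I$, in increasing order}{
  Let $H$ consist of all arcs with tail in $R$, with their endpoints and reduced lengths, and of the vertices of the unmapped requests of $Y$\;
  $X_0\gets$ the vertices of $H$ with rank in $J$, and $i\gets0$\;
  \While(\tcp*[f]{round}){$X_i\ne\emptyset$}{
    \eIf{$i=0$}{
      $X'_0\gets X_0$, and give each $x\in X'_0$ one slot, holding a token on $x$\;\label{line:slot}
    }{
      Let $Y'$ consist of $2^i$ new requests at each $x\in X_i$\;
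      $(\varphi',R')\gets\textsc{Explore}(J,Y')$, and $R\gets R\cup R'$\;
      $X'_i\gets$ the vertices $x\in X_i$ whose $2^i$ requests are all mapped by $\varphi'$\;
      Give each $x\in X'_i$ one slot for each of these requests, holding its image\;
    }
    Apply Lemma~\ref{lem:assign} to $H$, the unmapped requests of $Y$, sinks $X'_i$, capacity $2^i$, and $\tau$\;
    Each request assigned to $x$ takes a different slot of $x$ from this round and is mapped to the token in that slot\;
    $X_{i+1}\gets$ the full sinks, and $i\gets i+1$\;
  }
}
\Return $(\varphi,R)$\;
\end{algorithm}

\subsection{Analysis of the Exploration Algorithm}

We first bound the size of the recursion. The point of doubling only at full sinks is that every new request is paid for by a request that has just been mapped.

\begin{lemma}\label{lem:mass}
The recursive calls made directly by $\textsc{Explore}(I,Y)$ contain at most $2|Y|$ requests in total. In a query, each stage makes at most $\lambda$ recursive calls.
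\end{lemma}

\begin{proof}
The call in round $i\ge1$ contains $2^i|X_i|$ requests. Each vertex of $X_i$ was full in round $i-1$, so that round mapped at least $2^{i-1}|X_i|$ requests of $Y$. A request is mapped at most once, and summing over all stages and rounds gives the first claim.

Consequently, every call within a query has at most $2^L|T|\le5mK$ requests. Round $i\ge1$ takes place only if $2^{i-1}\le|Y|$, and so $i\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $I$ has height $h$, then the output of $\textsc{Explore}(I,Y)$ has the following properties.
\begin{enumerate}
\item[(a)] $\vol(R)\le2^h|Y|$.
\item[(b)] $\rdist(y,\varphi(y))\le(40\lambda+h)\tau$ for every mapped $y$.
\item[(c)] Let $y$ be unmapped. If a path starts at $y$, has reduced length at most $\tau$, and uses only vertices of rank at most $\max I$, then all its vertices lie in $R$.
\end{enumerate}
\end{lemma}

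\begin{proof}
We use induction on $h$.

\emph{Height $0$.}
A cluster $C$ is added to $R$ only if $\vol(C)<|Y_C|$, which gives (a). Two vertices of a cluster are at distance at most $20\lambda\tau$, and hence at reduced distance at most $40\lambda\tau$. This gives (b). For (c), let $v$ be a vertex of the path. Its rank is at most that of $y$, so its band is at least that of $y$. Thus $\pi(y)-\pi(v)\le\tau$, and
\[
\dist(y,v)=\rdist(y,v)+\pi(y)-\pi(v)\le2\tau .
\]
It follows that $v\in C(y)$. Since $y$ is unmapped, $C(y)\subseteq R$.

\emph{Height $h\ge1$.}
The set $R$ is the union of the sets returned by the recursive calls, so (a) follows from Lemma~\ref{lem:mass} and induction. A request assigned to $x$ satisfies $\rdist(y,x)\le\dist_H(y,x)\le\tau$. Every slot of $x$ holds a token within reduced distance $(40\lambda+h-1)\tau$ of $x$. The triangle inequality gives (b).

For (c), fix a request $y$ that is unmapped at the end, and a path $p$ as in the statement. For an integer $b$, let $p_b$ be the longest prefix of $p$ whose vertices all have rank at most $b$. We show, stage by stage, that $p_{\max J}$ lies in $R$ after the stage of $J$. The last stage then proves (c).

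At the start of the stage of $J$, the prefix $p_{\min J-1}$ lies in $R$. For the first stage this prefix is empty, because the rank of $y$ is in $I$. For later stages this is the conclusion of the preceding stage. If $p_{\max J}=p_{\min J-1}$, there is nothing to show. Otherwise, let $x$ be the first vertex of $p$ beyond $p_{\min J-1}$. Its rank lies in $J$. Either $x$ is the vertex of $y$, or all arcs of $p$ up to $x$ have their tails in $R$. In both cases,
\[
x\in X_0\qquad\text{and}\qquad\dist_H(y,x)\le\tau .
\]
The request $y$ is unassigned in every round. By Lemma~\ref{lem:assign}(ii), whenever $x\in X'_i$, the sink $x$ is full, and therefore $x\in X_{i+1}$. The stage ends with an empty set $X_i$, and $X'_0=X_0$. Hence $x\in X_i\setminus X'_i$ for some $i\ge1$.

The recursive call in that round leaves a request at $x$ unmapped. The part of $p_{\max J}$ that starts at $x$ has reduced length at most $\tau$ and uses only ranks at most $\max J$. By (c) for the recursive call, it lies in $R'$, which is added to $R$. Thus all of $p_{\max J}$ lies in $R$.
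\end{proof}

\begin{lemma}\label{lem:congestion}
The map returned by a query has congestion at most $43\lambda^{L+2}$.
\end{lemma}

\begin{proof}
Say that a token $z$ is \emph{drawn} each time a request is mapped to $z$ in Line~\ref{line:base}, and each time $z$ is put into a slot in Line~\ref{line:slot}. Following slots down the recursion leads from each mapped request of the query to a draw of its token. Different requests lead to different draws, because a slot is taken at most once and a request of a recursive call creates at most one slot. It suffices to count the draws of $z$.

By Lemma~\ref{lem:mass}, every block is called at most $\lambda^L$ times. Line~\ref{line:slot} draws $z$ at most once per call, and only in calls on the $L$ blocks of positive height that contain the rank of $z$.

A call of height $0$ draws $z$ at most $\lambda$ times, once for each cluster containing its vertex. It can do so only if it has a request $y$ with $|\pi(y)-\pi(z)|\le\dist(y,z)\le20\lambda\tau$. Such requests lie in at most $40\lambda+2\le42\lambda$ bands, and hence in at most $42\lambda$ blocks of height $0$. The number of draws is therefore at most $L\lambda^L+42\lambda^{L+2}\le43\lambda^{L+2}$.
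\end{proof}

\paragraph{Completion of the Proof of Lemma~\ref{lem:explore}.}
The block $[0,K^L)$ has height $L\le\lambda$ and contains every rank. Lemma~\ref{lem:invariant}(b) gives (i). By Lemma~\ref{lem:invariant}(c), every vertex within reduced distance $\tau$ of an unmapped request lies in $R$. Since $\vol(R)\le K|Y|$ by Lemma~\ref{lem:invariant}(a), we obtain (ii). The congestion bound is Lemma~\ref{lem:congestion}.

For the running time, consider a call with $q$ requests, excluding its recursive calls. At height $0$ it takes $\Ot(q)$ time, using the stored token lists. At positive height it has $K$ stages with at most $\lambda+1$ rounds each. Each digraph $H$ has size $O(\vol(R)+q)=O(Kq)$, so by Lemma~\ref{lem:assign} the call takes $\Oh(q)$ time. By Lemma~\ref{lem:mass}, all calls of a given height together contain at most $K|Y|$ requests. Summing over the $L+1$ heights gives $\Oh(|Y|)$. \qed

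\medskip
This completes the proofs of Lemmas~\ref{lem:repair} and~\ref{lem:witness}, and hence of Theorems~\ref{thm:main} and~\ref{thm:net}.

\appendix

\section{Assignment via Minimum-Cost Flow}\label{app:assign}

\begin{theorem}[van den Brand et al.~{\cite[Theorem~1.1]{BCK23}}]\label{thm:mcf}
Consider a digraph with $s$ arcs whose demands and capacities are integers of absolute value at most $D_1$, and whose costs are integers of absolute value at most $D_2$, where $D_1,D_2\ge2$. An exact minimum-cost flow can be computed deterministically in $s^{1+o(1)}\log D_1\log D_2$ time.
\end{theorem}

The optimal flow may be taken to be integral, by nearly-linear time flow rounding~\cite{KP15}.

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
Give each arc of $H$ capacity $|P|$ and cost equal to twice its length. Add a terminal with demand $|P|$, and let each request supply one unit at its vertex. Join each sink to the terminal by an arc of capacity $\kappa$ and cost $0$. Join each vertex that holds a request to the terminal by a \emph{bypass arc} of capacity $|P|$ and cost $2\tau+1$. Theorem~\ref{thm:mcf} gives an optimal integral flow in $\Oh(s)$ time.

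Every cycle has positive cost, so the flow is acyclic and decomposes into one path per request. A request is unassigned if its path ends with a bypass arc. Otherwise it is assigned to the sink from which its path enters the terminal. To find these sinks without listing the paths, process the support of the flow in topological order. Each vertex keeps the requests that reach it in a balanced tree, and each arc needs one split and one join. This takes $\Ot(s)$ time.

Replacing the path of one request by its bypass arc, or by a shortest path through a sink of $X^\circ$, leaves the flow feasible. By optimality, the cost of the path of $y$ is therefore at most
\[
\min\{2\tau+1,\ 2\dist_H(y,X^\circ)\}.
\]
If $y$ is assigned to $x$, this cost is at least $2\dist_H(y,x)$, which gives (i) by integrality. If $y$ is unassigned, the cost is at least $2\tau+1$, which gives (ii).
\end{proof}

\section{Neighborhood Covers}\label{app:cover}

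\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We use standard ball growing. Write $\deg(X)=\sum_{v\in X}\deg_G(v)$. The algorithm works in passes. A pass starts with $G'=G$ and with the set $P$ of vertices $x$ for which $C(x)$ is undefined. It maintains that $B(x,\rho)\subseteq V(G')$ for all $x\in P$. Consequently, shortest paths of length at most $\rho$ from vertices of $P$ are present in $G'$.

While $P\ne\emptyset$, choose $v\in P$, and let $B_j$ be the ball of radius $2j\rho$ around $v$ in $G'$. Find the least $j\ge0$ such that
\[
\deg(B_{j+1})\le2\deg(B_j)\qquad\text{and}\qquad|P\cap B_{j+1}|\le2|P\cap B_j| .
\]
Each failure doubles one of the two quantities, so $j\le\log_2(2m)+\log_2n\le2\lambda$. Let $C$ be the ball of radius $(2j+1)\rho\le5\lambda\rho$ around $v$ in $G'$, and make it a cluster. Set $C(x)=C$ for all $x\in P\cap B_j$; the invariant gives $B(x,\rho)\subseteq C$. Then remove $B_{j+1}$ from $P$ and delete $C$ from $G'$. The invariant is preserved, since any $x\in P$ whose ball $B(x,\rho)$ meets $C$ lies in $B_{j+1}$.

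Creating $C$ takes $\Ot(\deg(B_{j+1}))=\Ot(\deg(C))$ time. The clusters of one pass are disjoint, so a pass takes $\Ot(m)$ time. Each pass defines $C(x)$ for at least half of the remaining vertices. There are therefore at most $\log_2n+1\le\lambda$ passes, which also bounds the number of clusters containing any vertex.
\end{proof}

\end{document}
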